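\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\algrenewcommand\algorithmicrequire{\textbf{Input:}}
\algrenewcommand\algorithmicensure{\textbf{Output:}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IND}{\operatorname{index}}
\newcommand{\UH}{\operatorname{UH}}
\newtheorem{problem}{Problem}

\title{Computing Planar Convex Hulls with a Promise in Linear Time}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Convex hull, Pareto front, promise problem, prune-and-search}
\hideLIPIcs

\begin{document}
\nolinenumbers
\maketitle

\begin{abstract}
The convex hull of $n$ points in the plane takes $\Theta(n\log n)$ time to compute in general, and linear time if the points arrive sorted. Aghamolaei, Buchin, Chan, Conradi, van der Hoog, Keikha, Phillips, and Raichel recently studied the case in which only the hull vertices are promised to arrive sorted, hidden among other points in arbitrary order. They gave a deterministic $O(n\sqrt{\log n})$-time algorithm and a randomised algorithm with expected running time $n\cdot 2^{O(\sqrt{\log\log n})}$.

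We settle the complexity of this problem: under the same promise, the convex hull can be computed deterministically in $O(n)$ time. The points must be distinct, but need not be in general position. We also determine the cost of relaxing the promise. If two hull vertices may be out of order only when they are at most $d$ positions apart in the input, for a given $d\ge1$, then the complexity is $\Theta(n\log(d+1))$. Both results also hold for the Pareto front.
\end{abstract}

\section{Introduction}

Let $P$ be a sequence of $n$ distinct points in the plane. We want to list the vertices of its convex hull in their order along the boundary. This can be done in $O(n\log n)$ time~\cite{Andrew79,Graham72}, which is optimal for algebraic computation trees~\cite{BenOr83}. Faster algorithms become possible when the order of $P$ carries information about the hull. We show that the order of the hull vertices alone is enough for linear time.

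\subparagraph{Linear-time algorithms for ordered input.}
The scans of Graham~\cite{Graham72} and Andrew~\cite{Andrew79} take linear time once the points are sorted by angle or lexicographically. McCallum and Avis~\cite{McCallumAvis79} obtained linear time for the vertex sequence of a simple polygon, and Melkman~\cite{Melkman87} for that of a simple polygonal chain. Each of these assumptions constrains every input point, including those that do not appear in the output.

\subparagraph{Convex hulls with a promise.}
In their work on imprecise points, L\"offler and Raichel~\cite{LR25} asked whether $o(n\log n)$ time suffices when the hull is known to occur as a subsequence of the input. They allowed repeated points, and noted that the question was open for distinct points too. Aghamolaei et al.~\cite{ABC26} studied the version with distinct points, in the following form.

\begin{problem}\label{prob:main}
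Given a sequence $P$ of $n$ distinct points in which the vertices of the upper convex hull are promised to occur from left to right, compute the upper convex hull of $P$.
\end{problem}

They solved \Cref{prob:main} deterministically in $O(n\sqrt{\log n})$ time, and in expected time $n\cdot2^{O(\sqrt{\log\log n})}$ with randomisation. For a hull with $h$ vertices they refined the latter bound to $n\cdot2^{O(\sqrt{\log\log h})}$, and they left its derandomisation open. To our knowledge these are the best previous bounds. They also proved comparison-based $\Omega(n\log n)$ lower bounds for two variants: when points may be repeated, and when a single hull vertex may be placed anywhere in the sequence.

\subparagraph{Further related work: adaptive algorithms.}
Kirkpatrick and Seidel~\cite{KS86} compute the hull in $O(n\log h)$ time. Afshani, Barbay, and Chan~\cite{ABC17} give a finer bound that depends on the point set, and Eppstein, Goodrich, Illickan, and To~\cite{EGIT25} also exploit sortedness of the input. These algorithms are correct on every input. An algorithm for \Cref{prob:main} may instead rely on the promise without checking it, and checking it takes $\Omega(n\log n)$ comparisons~\cite{ABC26}.

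\subparagraph{Contribution.}
We solve \Cref{prob:main} deterministically in $O(n)$ time (\Cref{thm:main}). This is optimal, and it also settles the question of L\"offler and Raichel for distinct points with a linear bound. We then allow two hull vertices to be out of order if they are at most $d$ positions apart, and prove a tight bound of $\Theta(n\log(d+1))$ (\Cref{thm:relaxed}). The same bounds hold for the Pareto front (\Cref{cor:pareto}).

Our approach is as follows. Let $I(\theta)$ be the index of the point that maximises $y+\theta x$. The promise says that $I$ is non-decreasing. We pair up consecutive points, and let $a_k$ be the value of $\theta$ at which the two points of the $k$th pair tie. Suppose that $I(\theta)$ lies after this pair and $a_k\ge\theta$, or that it lies before the pair and $a_k\le\theta$. Then one point of the pair can be discarded. One such query $\theta$ costs linear time and may discard almost nothing. We show that a whole non-decreasing sequence of queries, one for each block of a partition of the input, can also be answered in linear time (\Cref{sec:locate}). We then choose the blocks and queries so that any possible answers make progress on a constant fraction of the pairs (\Cref{sec:pool}).

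Several ingredients are classical. Discarding one point of a pair by its critical value is the prune-and-search technique of Megiddo~\cite{Megiddo83} and Dyer~\cite{Dyer84}, which also underlies~\cite{KS86}. Our choice of queries adapts the pool-adjacent-violators method for isotonic regression~\cite{ABERS55}, with approximate medians obtained by merging and halving as in Munro and Paterson~\cite{MP80}. Splitting at known hull vertices, and filtering by both index and $x$-coordinate, comes from~\cite{ABC26}. Our setting resembles matrix searching~\cite{SMAWK87}, but the linear-time algorithm there needs total monotonicity, which the promise does not provide.

\section{Preliminaries}\label{sec:prelim}

We write $P=(p_1,\dots,p_n)$ and $\IND(p_i)=i$, and denote the coordinates of a point $p$ by $x(p)$ and $y(p)$. The points are distinct, and we make no other general position assumption. We say that $p$ is \emph{left of} $q$ if $p$ is lexicographically smaller than $q$. We work in the real RAM. Our algorithms use the coordinates only to compare two of them, or to compare the slopes of two segments spanned by input points. Slope comparisons are also used by the bridge-finding routine of~\cite{KS86}, on which~\cite{ABC26} builds.

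\subparagraph{Defining the promise.}
The \emph{upper hull} $\UH(P)$ lists, from left to right, the points of $P$ that are the unique maximiser of $y+\theta x$ for some $\theta\in\R$. Points in the relative interior of a hull edge are thus not vertices. The sequence $P$ \emph{fulfils the promise} if $\UH(P)$ is a subsequence of $P$. The lower hull is symmetric, so we only treat the upper hull.

\subparagraph{Winners and critical values.}
For $\theta\in\R$, we say that $p$ \emph{beats} $q$ at $\theta$, written $p\succ_\theta q$, if $p$ has the larger value of $y+\theta x$, or if the values are equal and $p$ is left of $q$. This is a strict total order. For $p$ left of $q$, the \emph{critical value} of the pair is
\[
c(p,q)=\frac{y(p)-y(q)}{x(q)-x(p)}\quad\text{if }x(p)<x(q),\qquad c(p,q)=-\infty\quad\text{if }x(p)=x(q).
\]
Then
\begin{equation}\label{eq:cross}
p\succ_\theta q\iff\theta\le c(p,q)\qquad\text{whenever $p$ is left of $q$.}
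\end{equation}
For a non-empty set $Q$, let $W_Q(\theta)$ be the point of $Q$ that beats all others at $\theta$. One scan of $Q$ finds it. A \emph{winner} of $Q$ is a point that equals $W_Q(\theta)$ for some $\theta\in\R$, and the winners of $P$ are exactly the vertices of $\UH(P)$. We abbreviate $W(\theta)=W_P(\theta)$ and $I(\theta)=\IND(W(\theta))$.

By \eqref{eq:cross}, $W(\theta)$ never moves left as $\theta$ grows. Hence \emph{$P$ fulfils the promise if and only if $I$ is non-decreasing}. Deleting a non-winner does not change $W$, so it preserves the promise.

\subparagraph{Extra results: Pareto front.}
From here on, our upper bounds use only that each $\succ_\theta$ is a strict total order and that \eqref{eq:cross} holds. \Cref{app:pareto} gives orders with these properties whose winners form the Pareto front.

\subparagraph{Splitting at winners.}
A subsequence of $P$ can have winners that $P$ does not have, so it need not inherit the promise. This cannot happen if we cut at winners.

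\begin{lemma}\label{lem:split}
Let $u$ and $v$ be winners of $P$, with $u$ left of $v$. Let $Q\subseteq P$ consist of points between $u$ and $v$ (inclusive) in left-to-right order, and let it contain all winners of $P$ in this range. Then the winners of $Q$ are exactly the winners of $P$ in this range. The same holds if the range is unbounded on one or both sides.
\end{lemma}
\begin{proof}
A winner of $P$ that lies in $Q$ is a winner of $Q$. Conversely, let $u=W(\alpha)$ and $v=W(\beta)$, so $\alpha<\beta$. For $\theta\in[\alpha,\beta]$ we have $W(\theta)\in Q$, and thus $W_Q(\theta)=W(\theta)$. Every other point of $Q$ is right of $u$ and is beaten by $u$ at $\alpha$. By \eqref{eq:cross}, $W_Q(\theta)=u$ for all $\theta<\alpha$. Likewise $W_Q(\theta)=v$ for all $\theta>\beta$. For an unbounded side, take $\alpha=-\infty$ or $\beta=\infty$.
\end{proof}

\section{Answering many queries in linear time}\label{sec:locate}

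We first show that guesses for the winners at a sorted list of values can be checked with two scans, although the promise itself cannot be checked quickly.

\begin{lemma}\label{lem:verify}
Let $P$ fulfil the promise. Given reals $t_1\le\dots\le t_b$ and points $q_1,\dots,q_b\in P$, we can decide for every $j$ whether $q_j=W(t_j)$, in $O(n+b)$ total time.
\end{lemma}
\begin{proof}
Call an index $i$ \emph{eligible for $j$} if $p_i=q_j$ or $p_i\succ_{t_j}q_j$. The index $I(t_j)$ is always eligible for $j$. Put $e_0=1$, and for $j=1,\dots,b$ let $e_j$ be the smallest index $i\ge e_{j-1}$ that is eligible for $j$. Since $I$ is non-decreasing, induction shows that $e_j$ exists and $e_j\le I(t_j)$. One forward scan computes all $e_j$ in $O(n+b)$ time. A symmetric backward scan gives, for every $j$, an eligible index $\ell_j\ge I(t_j)$.

If $q_j=W(t_j)$, then only one index is eligible for $j$, so $e_j=\ell_j=\IND(q_j)$. Conversely, these equalities and $e_j\le I(t_j)\le\ell_j$ imply $q_j=W(t_j)$.
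\end{proof}

When a guess is wrong, we will want to know on which side of it the true winner lies. For this we use a standard prune-and-search procedure, which needs no promise.

\begin{lemma}\label{lem:search}
Let $Q$ be a set of $m\ge1$ points, let $t_1\le\dots\le t_r$ be reals, and let $\varphi(j,q)$ be a constant-time test. Suppose that in the sequence $\varphi(j,W_Q(t_j))$, $j=1,\dots,r$, no true value is followed by a false one. Then we can compute this sequence in $O(m+r)$ time.
\end{lemma}
\begin{proof}
We maintain an interval of \emph{open} $j$, whose test value is not yet known, and a set $Q'\subseteq Q$ that contains $W_Q(t_j)$ for every open $j$. While some $j$ is open and $|Q'|\ge2$, pair up the points of $Q'$ and compute a median $a$ of the critical values of the pairs, in $O(|Q'|)$ time~\cite{BFPRT73}. By binary search, find the last open $j$ with $t_j\le a$. If there is one, find $W_Q(t_j)$ by scanning $Q'$ and evaluate the test. A true value determines all later values, and a false value determines all earlier ones.

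Now either $t_j\le a$ for all open $j$, or $t_j>a$ for all open $j$. In the first case, remove from $Q'$ the right point of every pair with critical value at least $a$. In the second case, remove the left point of every pair with critical value at most $a$. By \eqref{eq:cross}, each removed point is beaten by its partner at all open $t_j$.

Each iteration removes at least $|Q'|/6$ points, so the iterations take $O(m+\log m\cdot\log(r+1))=O(m+r)$ time. Once $|Q'|=1$, we evaluate the remaining tests directly.
\end{proof}

To \emph{locate} $\theta$ with respect to an interval $B$ of indices means to decide whether $I(\theta)$ lies before, in, or after $B$, and to report $I(\theta)$ if it lies in $B$. The next lemma rests on a fixed-point argument: since $I$ is monotone, it cannot pass from being ahead of a sequence of blocks to being behind it without meeting it.

\begin{lemma}\label{lem:locate}
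Let $P$ fulfil the promise, and let $B_1,\dots,B_b$ partition $\{1,\dots,n\}$ into non-empty intervals, listed in order. Let $t_1\le\dots\le t_b$ be reals, and let $w_1,\dots,w_b$ be arbitrary reals. Call $j$ a \emph{hit} if $I(t_j)\in B_j$. In $O(n)$ total time, we can locate $t_j$ with respect to $B_j$ for every $j$, and $w_j$ with respect to $B_j$ for every hit $j$.
\end{lemma}
\begin{proof}
For each $j$, let $q_j$ be the winner at $t_j$ among the points with index in $B_j$. Then $j$ is a hit if and only if $q_j=W(t_j)$. So \Cref{lem:verify} finds all hits $h_1<\dots<h_r$, together with the indices $I(t_{h_i})$, in $O(n)$ time.

Add sentinels $h_0=0$ and $h_{r+1}=b+1$, with $t_0=-\infty$, $t_{b+1}=\infty$, $I(t_0)=1$, and $I(t_{b+1})=n$. For $0\le i\le r$, let $R_i$ consist of the points with index in $[I(t_{h_i}),I(t_{h_{i+1}})]$. Then $\sum_i|R_i|=n+r$, and the promise gives
\begin{equation}\label{eq:range}
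W(\theta)=W_{R_i}(\theta)\qquad\text{for all real }\theta\in[t_{h_i},t_{h_{i+1}}].
\end{equation}

Consider the $j$ with $h_i<j<h_{i+1}$. For each of them, $I(t_j)$ lies before or after $B_j$. If it lies after $B_j$ and $j<b$, then $I(t_{j+1})\ge I(t_j)\ge\min B_{j+1}$, so $I(t_{j+1})$ does not lie before $B_{j+1}$. Hence, between two consecutive hits, the answer ``after'' is never followed by the answer ``before''. We apply \Cref{lem:search} to $R_i$ with the test $\IND(q)>\max B_j$. By \eqref{eq:range}, this locates all these $t_j$ in $O(|R_i|+h_{i+1}-h_i)$ time, which sums to $O(n)$.

Finally, let $j=h_i$ be a hit. If $w_j<t_{h_{i-1}}$, then $i>1$ and $I(w_j)\le I(t_{h_{i-1}})\in B_{h_{i-1}}$, so $I(w_j)$ lies before $B_j$. Symmetrically, it lies after $B_j$ if $w_j>t_{h_{i+1}}$. Otherwise, by \eqref{eq:range}, we find $I(w_j)$ by scanning $R_{i-1}\cup R_i$. Each $R_i$ is scanned at most twice in this step.
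\end{proof}

\section{Choosing the queries}\label{sec:pool}

This section concerns an arbitrary sequence $a_1,\dots,a_N$ of reals, which will later be the critical values of our pairs. The \emph{entries} of an interval $K\subseteq\{1,\dots,N\}$ are the $a_k$ with $k\in K$, counted with multiplicity. We need approximate medians of intervals. Such queries were studied by Bose, Kranakis, Morin, and Tang~\cite{BKMT05}. A slow query suffices for us, provided that preprocessing takes linear time, and we include a proof based on~\cite{MP80}.

\begin{lemma}\label{lem:median}
After $O(N)$ preprocessing time, we can compute for any non-empty interval $K$, in $O(\sqrt{|K|})$ time, an entry $\mu(K)$ such that at least $|K|/4$ entries of $K$ are $\le\mu(K)$ and at least $|K|/4$ entries of $K$ are $\ge\mu(K)$.
\end{lemma}
\begin{proof}
For every dyadic interval $D\subseteq\{1,\dots,N\}$ of length $2^r$, we store a sorted list $S(D)$ of some of its entries. Each listed entry has weight $\omega_r$, where $\omega_0=1$ and $\omega_r=2^{\lfloor(r-1)/2\rfloor}$ for $r\ge1$, and the total weight is $2^r$. For $r=0$ the list holds the single entry. For $r\ge1$ we merge the lists of the two halves of $D$, and if $r\in\{3,5,7,\dots\}$ we keep only every second element. Thus $|S(D)|=2^r/\omega_r=O(2^{r/2})$, and the construction takes $\sum_r(N/2^r)\cdot O(2^{r/2})=O(N)$ time.

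Fix a half-line $H\subseteq\R$. Halving a list at level $2i+1$ changes its weight in $H$ by at most $\omega_{2i}=2^{i-1}$. An interval $D$ contains at most $|D|/2^{2i+1}$ dyadic intervals of that level. So the weight of $S(D)$ in $H$ differs from the number of entries of $D$ in $H$ by at most $|D|\sum_{i\ge1}2^{-i-2}=|D|/4$.

To answer a query, write $K$ as a disjoint union of dyadic intervals, at most two of each length. Merge their lists, from shortest to longest, in $O(\sqrt{|K|})$ time, and return a weighted median $\mu(K)$. Both $(-\infty,\mu(K)]$ and $[\mu(K),\infty)$ carry weight at least $|K|/2$, so each contains at least $|K|/2-|K|/4$ entries of $K$.
\end{proof}

We now partition the sequence into intervals with sorted approximate medians. Property~(a) below will give progress at non-hits, and property~(b) at hits.

\begin{lemma}\label{lem:pool}
In $O(N)$ time, we can compute a partition of $\{1,\dots,N\}$ into non-empty intervals $J_1,\dots,J_b$, listed in order, together with entries $t_1\le\dots\le t_b$ and $w_1,\dots,w_b$, such that the following hold for every $j$.
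\begin{description}
\item[(a)] At least $|J_j|/8$ entries of $J_j$ are $\ge t_j$, and at least $|J_j|/8$ are $\le t_j$.
\item[(b)] For some $s_j\in J_j$, both of the following sets have size at least $|J_j|/64$:
\[
U_j=\{k\in J_j: k\le s_j,\ a_k\ge w_j\},\qquad L_j=\{k\in J_j: k\ge s_j,\ a_k\le w_j\}.
\]
\end{description}
\end{lemma}
\begin{proof}
We maintain a stack of consecutive intervals, called \emph{pools}. Each pool $J$ stores a subinterval $K\subseteq J$, its \emph{core}, the value $t=\mu(K)$, and a second value $w$. Let $J^-$ and $J^+$ be the parts of $J$ before and after $K$. We maintain three invariants.
\begin{description}
\item[(I1)] $|J|<2|K|$.
\item[(I2)] At least $|J^-|/8$ entries of $J^-$ are $\ge t$, and at least $|J^+|/8$ entries of $J^+$ are $\le t$.
\item[(I3)] For some $s\in K$, at least $|K|/32$ positions $k\in K$ satisfy $k\le s$ and $a_k\ge w$, and at least $|K|/32$ positions $k\in K$ satisfy $k\ge s$ and $a_k\le w$.
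\end{description}
By \Cref{lem:median} and (I1), every pool satisfies (a). By (I1) and (I3), every pool satisfies (b).

For $k=1,\dots,N$, we push the pool $J=K=\{k\}$ with $t=w=a_k$, which satisfies the invariants. After each push, as long as the two topmost pools $X$ and $Y$, with $X$ before $Y$, have $t_X>t_Y$, we merge them as described next. At the end, the values $t$ are non-decreasing along the stack, and we output the pools.

\emph{Merging.} The pool $J=X\cup Y$ inherits $K$, $t$, and $w$ from whichever of $X$ and $Y$ has the longer core, with ties broken arbitrarily. This preserves (I3), and (I1) for $X$ and $Y$ gives $|J|<4|K|$. It also preserves (I2). Indeed, if the core comes from $X$, then $Y$ is added to $J^+$, and by (a) at least $|Y|/8$ of its entries are $\le t_Y<t_X=t$. If the core comes from $Y$, then $X$ is added to $J^-$, and at least $|X|/8$ of its entries are $\ge t_X>t_Y=t$. If $|J|<2|K|$, the merge is complete.

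\emph{Renewing.} Otherwise $2|K|\le|J|<4|K|$, and we \emph{renew} the pool by giving it the core $K'=J$ and the values $t'=\mu(J)$ and $w'=t$. Now (I1) and (I2) hold trivially. To check (I3), let $J^-$ and $J^+$ still refer to the old core $K$. One of them has length at least $|J|/4$. Suppose it is $J^+$, and take $s=\max K$. At least $|K|/4>|J|/16$ entries of $K$ are $\ge t$, and by (I2) at least $|J|/32$ entries of $J^+$ are $\le t$. This is (I3) for $K'$ and $w'$. If it is $J^-$, the symmetric argument applies with $s=\min K$.

\emph{Running time.} There are fewer than $N$ merges, and each takes constant time apart from renewing. Fix a position $k$. The core length of the pool that contains $k$ never decreases, and it at least doubles whenever that pool is renewed. Hence the cores that are created by renewals and have length in $[2^r,2^{r+1})$ are pairwise disjoint. By \Cref{lem:median}, all renewals take $\sum_r(N/2^r)\cdot O(2^{r/2})=O(N)$ time.
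\end{proof}

\section{A deterministic $O(n)$ algorithm}\label{sec:main}

We \emph{decide} a point by either discarding it as a non-winner or certifying it as a winner. Together, the previous two sections let us decide a constant fraction of the points.

\begin{lemma}\label{lem:round}
If $P$ fulfils the promise, we can decide at least $(n-1)/128$ of its points in $O(n)$ time.
\end{lemma}
\begin{proof}
\emph{Pairing.} Scan $P$ while holding at most one point. If no point is held, hold the next one. Otherwise, consider the held point and the next point. If their critical value is finite, they form a pair and we release them. If it is $-\infty$, the left one is never a winner by \eqref{eq:cross}, so we discard it and hold the other.

Say that $z$ points are discarded, and renumber the rest. There are $N=\lfloor(n-z)/2\rfloor$ pairs. Pair $k$ is $\{p_{2k-1},p_{2k}\}$ and has a finite critical value $a_k$. If $N=0$, then $z\ge n-1$ and we are done.

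\emph{Rules.} For $\theta\in\R$, put $\kappa(\theta)=\lceil I(\theta)/2\rceil$. Each of the following rules decides a point of pair $k$.
\begin{description}
\item[(R1)] If $k<\kappa(\theta)$ and $a_k\ge\theta$, discard the right point of the pair.
\item[(R2)] If $k>\kappa(\theta)$ and $a_k\le\theta$, discard the left point of the pair.
\item[(R3)] If $k=\kappa(\theta)$, certify $W(\theta)$.
\end{description}
To justify (R1), suppose that the right point is $W(\theta')$. Then $I(\theta')\le2k<I(\theta)$, so $\theta'<\theta\le a_k$ by the promise. But then the left point beats it at $\theta'$, a contradiction. Similarly, if the left point in (R2) were $W(\theta')$, then $\theta'>\theta\ge a_k$, and the right point would beat it at $\theta'$.

\emph{Queries.} Apply \Cref{lem:pool} to $a_1,\dots,a_N$. Let the \emph{block} $B_j$ consist of the indices of the points in the pairs $k\in J_j$. If the last point is unpaired, add its index to $B_b$. Apply \Cref{lem:locate} to these blocks and the values $t_j$ and $w_j$. Once $\theta$ is located with respect to $B_j$, we can compare $\kappa(\theta)$ with every $k\in J_j$. We apply the rules to all $k\in J_j$, using $\theta=w_j$ if $j$ is a hit and $\theta=t_j$ otherwise. All of this takes $O(n)$ time.

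\emph{Counting.} If $j$ is not a hit, then $\kappa(t_j)$ lies after all of $J_j$ or before all of $J_j$. By (a), rule (R1) or rule (R2), respectively, applies to at least $|J_j|/8$ pairs. Now let $j$ be a hit. If $\kappa(w_j)\ge s_j$, then (R1) or (R3) applies to every $k\in U_j$. Otherwise (R2) applies to every $k\in L_j$. By (b), this covers at least $|J_j|/64$ pairs. In total we decide at least $z+N/64\ge z+(n-z-1)/128\ge(n-1)/128$ points.
\end{proof}

Discarded points leave the problem, and certified points become the ends of subproblems. This gives \Cref{alg:main}.

\begin{algorithm}
\caption{The upper hull in linear time under the promise}\label{alg:main}
\begin{algorithmic}[1]
\Require A sequence $P$ of $n$ distinct points that fulfils the promise
\Ensure $\UH(P)$
\State If $n<1000$, compute and return $\UH(P)$ by sorting and scanning.
\State Apply \Cref{lem:round}. Let $v_1,\dots,v_g$ be the certified winners, in index order.
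\For{$i=0,\dots,g$}
\State Let $P_i$ be the subsequence of undiscarded points between $v_i$ and $v_{i+1}$ (inclusive), both in index order and in left-to-right order. Bounds involving $v_0$ or $v_{g+1}$ are omitted.
\State Recursively compute $\UH(P_i)$.
\EndFor
\State Concatenate $\UH(P_0),\dots,\UH(P_g)$, keeping one copy of each $v_i$, and return the result.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
Given a sequence $P$ of $n$ distinct points that fulfils the promise, \Cref{alg:main} computes $\UH(P)$ deterministically in $O(n)$ time.
\end{theorem}
\begin{proof}
By the promise, $v_1,\dots,v_g$ are sorted from left to right, and $P_i$ contains every winner between $v_i$ and $v_{i+1}$. By \Cref{lem:split}, these are exactly the winners of $P_i$. So $P_i$ fulfils the promise, and the concatenation is $\UH(P)$.

The sequences $P_i$ are built by one scan of $P$. Let $n_i=|P_i|$. Each $P_i$ contains at most two decided points, and each undecided point lies in at most one $P_i$. For $n\ge1000$, \Cref{lem:round} therefore gives
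\[
\sum_i\max(n_i-2,0)\ \le\ n-\frac{n-1}{128}\ \le\ n-2-\frac{n}{200}.
\]
In particular, $n_i<n$ for all $i$. We charge the at most $n+1$ calls with $n_i\le2$ to their parent. Then, for a constant $C$, the running time satisfies $T(n)\le Cn$ for $3\le n<1000$, and $T(n)\le Cn+\sum_{i:\,n_i\ge3}T(n_i)$ for $n\ge1000$.

We claim that $T(n)\le200C(n-2)$ for $n\ge3$. This is clear for $n<1000$. For larger $n$, induction gives $T(n)\le Cn+200C(n-2-n/200)=200C(n-2)$.
\end{proof}

\subparagraph*{Remarks.}
\Cref{thm:main} also covers the formulation of L\"offler and Raichel~\cite{LR25} for distinct points, where all hull vertices occur in counterclockwise order from an unknown starting vertex. Reverse the sequence and shift it cyclically so that it starts at the highest point of minimum $x$-coordinate. It then fulfils our promise. The lower hull is obtained in the same way after rotating the plane by $180^\circ$.

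Distinctness is essential in \Cref{lem:verify}, where the winner must have a single index. By the lower bound in~\cite{ABC26}, this assumption cannot be dropped. We do not know whether linear time is possible if slope comparisons are replaced by orientation tests.

\section{Tight bounds for a relaxed promise}\label{sec:relaxed}

The lower bound of~\cite{ABC26} for one misplaced hull vertex allows that vertex to be $\Theta(n)$ positions away from its proper place. We show that the complexity grows logarithmically with the distance allowed.

\begin{definition}
For an integer $d\ge1$, the sequence $P$ fulfils the \emph{$d$-relaxed promise} if $\IND(p)\le\IND(q)+d$ for all vertices $p,q$ of $\UH(P)$ with $p$ left of $q$. Equivalently,
\begin{equation}\label{eq:relaxed}
I(\theta)\le I(\theta')+d\qquad\text{whenever }\theta\le\theta'.
\end{equation}
\end{definition}

Deleting points does not increase distances between indices. Hence this promise is preserved when we discard non-winners or pass to a subsequence as in \Cref{lem:split}.

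\begin{theorem}\label{thm:relaxed}
Given $d$ with $1\le d<n$ and a sequence $P$ of $n$ distinct points that fulfils the $d$-relaxed promise, we can compute $\UH(P)$ deterministically in $O(n\log(d+1))$ time. Every decision tree of bounded branching that outputs the indices of $\UH(P)$ in order on all such inputs has depth $\Omega(n\log(d+1))$.
\end{theorem}
\begin{proof}
For the lower bound, take the points $(i,n^2-i^2)$ for $i=1,\dots,n$, which are all hull vertices. Form $\lfloor n/(d+1)\rfloor$ disjoint groups of $d+1$ consecutive points, and permute each group arbitrarily. All resulting sequences fulfil the $d$-relaxed promise, and they require $((d+1)!)^{\lfloor n/(d+1)\rfloor}$ different outputs. Taking logarithms gives the bound.

For the upper bound we modify \Cref{alg:main}. If $n<10^4d$, we sort and scan. Otherwise we pair the points as in \Cref{lem:round}, and all indices below refer to the renumbered sequence. We will find a set $V$ of at most $n/d$ winners, and we call a point \emph{near} if its index is within $9d$ of the index of a point of $V$. Steps 1--3 take $O(n)$ time and ensure that at least $(n-1)/128$ points are discarded or near. If there are $N<d$ pairs, the pairing has already achieved this, and we go to Step~4 with $V=\emptyset$.

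\emph{Step 1: Blocks.} Run the procedure of \Cref{lem:pool}, but start from intervals $J$ with $d\le|J|<2d$ instead of singletons, each with $K=J$ and $t=w=\mu(J)$. We require (I3) only for cores created by a renewal. The proof is unchanged, as a renewal does not use (I3) for the old core. Each resulting $J_j$ has length at least $d$ and satisfies (a). It also satisfies (b), unless its core is an initial one, in which case $|J_j|<4d$. Define $B_j$ as before, and let $B_j^+$ be the set of indices within distance $d$ of $B_j$. Note that $b\le n/(2d)$.

\emph{Step 2: Queries.} Now call $j$ a \emph{hit} if $I(t_j)\in B_j^+$, and let $q_j$ be the winner at $t_j$ among the points with index in $B_j^+$. We modify the forward scan of \Cref{lem:verify} as follows. Put $m_0=1$. Let $e_j$ be the smallest index $i\ge m_{j-1}-d$ that is eligible for $j$, and let $m_j=\max(m_{j-1},e_j)$. By induction and \eqref{eq:relaxed}, we have $m_{j-1}-d\le I(t_j)$, so $e_j$ exists and $e_j\le I(t_j)$. Finding $e_j$ takes at most $d+1+m_j-m_{j-1}$ tests, which sums to $O(n+bd)=O(n)$. The backward scan is symmetric. So we find all hits $h_1<\dots<h_r$ and their winners in $O(n)$ time.

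With the sentinels of \Cref{lem:locate}, let $R_i$ consist of the points with index in $[I(t_{h_i})-d,\,I(t_{h_{i+1}})+d]$. Then \eqref{eq:range} holds by \eqref{eq:relaxed}, and the sizes $|R_i|$ telescope to $O(n+bd)=O(n)$. If $I(t_j)$ lies after $B_j^+$ and $j<b$, then $I(t_{j+1})\ge I(t_j)-d>\max B_j$, so $I(t_{j+1})$ does not lie before $B_{j+1}^+$. As before, \Cref{lem:search} therefore locates every $t_j$ with respect to $B_j^+$.

For each hit $j=h_i$, let $w'_j$ be the value in $[t_{h_{i-1}},t_{h_{i+1}}]$ that is closest to $w_j$, and compute $W(w'_j)$ by scanning $R_{i-1}\cup R_i$. Let $V$ consist of the points $W(t_j)$ and $W(w'_j)$ for all hits $j$. Then $|V|\le2b\le n/d$.

\emph{Step 3: Discarding.} By \eqref{eq:relaxed} and the argument for (R1) and (R2), we may discard the right point of pair $k$ if $a_k\ge\theta$ and $2k<I(\theta)-d$. We may discard its left point if $a_k\le\theta$ and $2k-1>I(\theta)+d$. We apply these rules to all $k\in J_j$, using $\theta=w'_j$ if $j$ is a hit and $\theta=t_j$ otherwise.

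If $j$ is not a hit, then by (a) we discard at least $|J_j|/8$ points. If $j$ is a hit with $|J_j|<4d$, then $|B_j|<8d$, and all points of $B_j$ are near. Otherwise $j$ is a hit that satisfies (b). Put $\theta=w'_j$, so that $W(\theta)\in V$. Pair $k\in J_j$ then contains a discarded or near point whenever
\[
\text{(i)}\ \ a_k\ge\theta\text{ and }2k-1\le I(\theta)+d,\qquad\text{or}\qquad\text{(ii)}\ \ a_k\le\theta\text{ and }2k\ge I(\theta)-d.
\]
If $\theta=w_j$, then all $k\in U_j$ satisfy (i) when $I(\theta)\ge2s_j$, and all $k\in L_j$ satisfy (ii) otherwise. If $\theta>w_j$, then $\theta=t_h$ for the preceding hit $h$. In this case $I(\theta)-d\le\max B_h<\min B_j$, so all $k\in L_j$ satisfy (ii). Symmetrically, if $\theta<w_j$, then all $k\in U_j$ satisfy (i). In every case, at least $|J_j|/64$ points of $B_j$ are discarded or near. The count in \Cref{lem:round} now gives the total of $(n-1)/128$.

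\emph{Step 4: Splitting.} Sort $V$ from left to right as $v_1,\dots,v_g$. Starting from index order, insertion sort takes $O(gd)=O(n)$ time, because each winner is out of order with at most $2d$ others. For $0\le i\le g$, let $P_i$ consist of the undiscarded points that lie between $v_i$ and $v_{i+1}$ (inclusive) in left-to-right order and have index in $[\IND(v_i)-d,\,\IND(v_{i+1})+d]$. Bounds involving $v_0$ or $v_{g+1}$ are again omitted. The lengths of these index ranges telescope to $O(n+gd)$, so all $P_i$ are built in $O(n)$ time. Each $P_i$ contains all winners between $v_i$ and $v_{i+1}$. By \Cref{lem:split}, we may recurse on the $P_i$ and concatenate the results.

\emph{Running time.} If a point of $P_i$ is within $9d$ positions of some $v_h$ with $h\le i$, then its index lies in $[\IND(v_i)-d,\,\IND(v_i)+10d]$. The case $h>i$ is symmetric. Hence $P_i$ contains at most $2(11d+1)\le24d$ near points. A point that is not near lies in at most one $P_i$. Since $n\ge10^4d$, we obtain
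\[
\sum_i\max(|P_i|-24d,0)\ \le\ n-\frac{n-1}{128}\ \le\ n-24d-\frac{n}{200}.
\]
Let $Cn$ bound the time of one call that is not a base case, excluding its recursive calls. The induction in \Cref{thm:main} bounds the total time outside base cases by $200C\max(n-24d,0)$. This includes the time to write down the inputs of the base cases, so these have total size $O(n)$. Each has fewer than $10^4d$ points, so together they take $O(n\log(d+1))$ time.
\end{proof}

\appendix

\section{Pareto Front Algorithms}\label{app:pareto}

A point $q\ne p$ \emph{dominates} $p$ if $x(q)\ge x(p)$ and $y(q)\ge y(p)$. The \emph{Pareto front} of $P$ lists its undominated points from left to right. The promise and the $d$-relaxed promise for the Pareto front are defined with this list in place of $\UH(P)$.

\begin{corollary}\label{cor:pareto}
The Pareto front of a sequence of $n$ distinct points can be computed deterministically in $O(n)$ time under its promise. Given $d$ with $1\le d<n$, it can be computed in $O(n\log(d+1))$ time under its $d$-relaxed promise. Both algorithms use only coordinate comparisons, and both bounds are optimal.
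\end{corollary}
\begin{proof}
At $\theta\in\R$, give a point $p$ the key $(1,y(p),x(p))$ if $x(p)\ge\theta$, and the key $(0,x(p),y(p))$ otherwise. Let $p\succ_\theta q$ if $p$ has the lexicographically larger key. This is a strict total order. For $p$ left of $q$, we have $p\succ_\theta q$ exactly when $y(p)>y(q)$ and $\theta\le x(p)$. So \eqref{eq:cross} holds with $c(p,q)=x(p)$ if $y(p)>y(q)$, and $c(p,q)=-\infty$ otherwise.

A dominated point is beaten at every $\theta$ by a point that dominates it, while an undominated point $p$ wins at $\theta=x(p)$. The winners therefore form the Pareto front, and the algorithms of \Cref{thm:main,thm:relaxed} apply, with base cases solved by sorting and scanning. Every value of $\theta$ that they query is a finite critical value, and hence the $x$-coordinate of an input point. So all their tests are coordinate comparisons. Finally, the points in the lower bound of \Cref{thm:relaxed} are all undominated, so that bound applies as well.
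\end{proof}

\end{document}
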